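\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\O}{{\mathcal{O}}}

\title{Deforming line bundles on coisotropic subvarieties
by generators and relations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the criterion of Baranovsky, Ginzburg and
Pecharich for first order quantization of a line bundle on a smooth
coisotropic subvariety, by lifting the local equations of the subvariety.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex variety and $\A$ the first order deformation
of $\O_X$ given by a bivector field $P$ and a class
$\kappa \in H^1(X, T_X)$. Let $Y \subset X$ be a smooth coisotropic
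subvariety with normal bundle $N$. One would like to know which line
bundles $L$ on $Y$ lift to left $\A$-modules. Baranovsky, Ginzburg and
Pecharich showed in \cite[Theorem 7]{BGP} that $L$ has local lifts which
are isomorphic on double intersections exactly when
$$
\big[- at(N) + 2\, Id_N \otimes c_1(L)\big] \cup P + \overline{\kappa} = 0
$$
in $H^1(Y, N)$. This note gives a simpler proof of their theorem,
cf. Theorem \ref{main} of Section 3.2. As in the original, $P$ and $\kappa$
are arbitrary, and both the actions and the transition maps are
differential operators.

In \cite{BGP} the unknown is the action of $\A$, and the argument has three
preparatory steps. A local action is found by solving for principal symbols
and lifting them to operators (Theorem 3 there). A vanishing statement in
Hochschild cohomology provides transition maps (Lemma 5). An extension
result for operators on the conormal bundle is used to correct the local
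actions (Proposition 6).

We replace these steps by a presentation. A local deformation of $L$ has one
generator $e$ and relations $(x_s - \epsilon n_s) * e = 0$, where the $x_s$
are equations of $Y$ and the $n_s$ are the components of an arbitrary normal
vector field, cf. Section 3.1. Since the module is a quotient of $\A$, there
is no associativity equation to solve. A transition map exists as soon as
the generator of one chart satisfies its relations in the module of the
other chart. Testing this takes two commutations in $\A$ and proves both
implications at once. We then recover the existence and classification
statement \cite[Corollary 8]{BGP} and, in Section 4, the Lagrangian
criterion \cite[Corollary 13]{BGP}.

The ingredients have a history. For $P = 0$, lifting equations is the
classical approach to embedded deformations, cf. \cite[Section 6]{Ha}.
Left ideals generated by constraints are standard in the reduction of star
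products, cf. \cite{Gl}, \cite{BHW} and \cite[Section 4]{CGW}. In particular,
the map $\pi$ of Proposition \ref{local} is a first order algebraic version
of the deformed restriction map of Bordemann, Herbig and Waldmann
\cite[Proposition 25]{BHW}. A cyclic module also serves as the formal local
model in \cite[Section 2]{BGKP}, where Lagrangian subvarieties of symplectic
varieties are treated to all orders by formal geometry. The cocycle
\eqref{cocycle} below is, up to notation, the one reached at the end of the
proof in \cite{BGP}. Pecharich \cite{Pe} extends the criterion to vector
bundles, taking the results of \cite{BGP} as input. Our contribution is
only the shorter argument, which uses no result from these works.

\section{Generalities}

\subsection{Deformations in charts.}

Let $I$ be the ideal sheaf of the smooth closed subvariety $Y$, so that
$N^\vee = I/I^2$. Put $\alpha_X(f, g) = \frac{1}{2} P(df, dg)$. We assume
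that $Y$ is coisotropic, i.e. $\alpha_X(I, I) \subset I$. The Jacobi identity
for $P$ plays no role.

Fix a covering of $X$ by affine open sets $U_i$ such that $N$ and $L$ are
trivial on $Y \cap U_i$, and vector fields $\kappa_{ij}$ on $U_i \cap U_j$
representing $\kappa$. Over $U_i$ we have $\A = \O_X \oplus \epsilon \O_X$,
where $\epsilon^2 = 0$, with the $\C[\epsilon]$-bilinear product
$$
f * g = fg + \epsilon\, \alpha_X(f, g).
$$
The section of $\A$ written as $f$ in the $j$-th chart is written as
$f + \epsilon \kappa_{ij}(f)$ in the $i$-th chart.

A \textit{deformation} of $L$ is a left $\A$-module $\LL$ with an
identification $\LL/\epsilon \LL = L$, which is flat over $\C[\epsilon]$.
Flatness means that multiplication by $\epsilon$ identifies $L$ with
$\epsilon \LL$. Isomorphisms of deformations are required to induce the
identity on $L$. Following \cite{BGP}, we look for bidifferential operators
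$\alpha_i: \O_X \times L \to L$ on $U_i$ and differential operators
$\beta_{ij}: L \to L$ on $U_i \cap U_j$ such that
\begin{equation}
\label{action}
\alpha_i(fg, l) - \alpha_i(f, gl) + \alpha_X(f, g) l - f \alpha_i(g, l) = 0,
\end{equation}
\begin{equation}
\label{transition}
\alpha_i(f, l) - \alpha_j(f, l) + \kappa_{ij}(f) l
= \beta_{ij}(fl) - f \beta_{ij}(l).
\end{equation}
Equation \eqref{action} says that $f * l = fl + \epsilon \alpha_i(f, l)$
makes $L \oplus \epsilon L$ into a deformation $\LL_i$ over $U_i$.
Equation \eqref{transition} says that
$1 + \epsilon \beta_{ij}: \LL_j \to \LL_i$ is $\A$-linear.

Choose a generator $e^i$ of $L$ on $Y \cap U_i$ and functions
$x^i_1, \ldots, x^i_r \in \Gamma(U_i, I)$ which give a basis of $N^\vee$.
Deformations of $L$ are supported on $Y$, so from now on we restrict
$\O_X$, $I$ and $\A$ to the topological space $Y$, without changing their
stalks. By Nakayama's lemma the $x^i_s$ then generate $I$. Near any point of
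$Y \cap U_i \cap U_j$ we can therefore write
\begin{equation}
\label{frames}
x^j_t = \sum_s a_{ts}\, x^i_s, \qquad e^j = b\, e^i,
\end{equation}
with $a_{ts}, b \in \O_X$ and $b$ invertible. The restrictions of $a_{ts}$
and $b$ to $Y$ are the transition functions of $N^\vee$ and $L$.

\subsection{A cocycle.}

Since $Y$ is coisotropic, for $x \in I$ the function $\alpha_X(x, a)|_Y$
depends only on $x$ modulo $I^2$ and on $a|_Y$. We may thus allow $a$ to be a
function on $Y$, and we get an $\O_Y$-linear map
$$
N^\vee \otimes \Omega^1_Y \to \O_Y, \qquad
x \otimes da \mapsto \alpha_X(x, a).
$$
This is the image of $P$ in $H^0(Y, N \otimes T_Y)$. The product
$\theta \cup P \in H^1(Y, N)$, for
$\theta \in H^1(Y, End(N) \otimes \Omega^1_Y)$, is computed by transposing a
cocycle for $\theta$ to maps $N^\vee \to N^\vee \otimes \Omega^1_Y$ and
composing with the map above.

The Atiyah class of a bundle is the class of $\nabla_i - \nabla_j$ for any
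local connections $\nabla_i$. We have $c_1(L) = at(L)$, and the transpose of
$-at(N)$ is $at(N^\vee)$. Take the connections on $N^\vee$ and $L$ for which
the $x^i_s$ and $e^i$ are horizontal. By \eqref{frames},
$$
(\nabla_i - \nabla_j)\, x^j_t = \sum_s x^i_s \otimes da_{ts}, \qquad
(\nabla_i - \nabla_j)\, e^j = e^j \otimes b^{-1} db.
$$
Write $\overline{\kappa}$ for the image of $\kappa$ in $H^1(Y, N)$. It follows
that the class
$$
o(L) = \big[- at(N) + 2\, Id_N \otimes c_1(L)\big] \cup P + \overline{\kappa}
$$
is represented by the cocycle $c_{ij}: N^\vee \to \O_Y$ whose values on the
basis $x^j_t$ are
\begin{equation}
\label{cocycle}
c_{ij}(x^j_t) = \sum_s \alpha_X(x^i_s, a_{ts})
+ 2 b^{-1} \alpha_X(x^j_t, b) + \kappa_{ij}(x^j_t).
\end{equation}

\medskip
\noindent
\textbf{Remark.} We contract with $\alpha_X$, as does the cocycle computation
in \cite{BGP}. This corresponds to the embedding
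$u \wedge v \mapsto \frac{1}{2}(u \otimes v - v \otimes u)$ of $\Lambda^2 T_X$
into $T_X \otimes T_X$. If one contracts with $P(dx, da)$ instead, then
$\overline{\kappa}$ has to be doubled in the criterion.

\section{Generators and relations}

\subsection{The affine case.}

In this subsection we work on a single $U = U_i$ and drop the index $i$.
For $n \in \Gamma(Y \cap U, N)$ let $K_n \subset \A$ be the left ideal
generated by
$$
\widehat{x}_s = x_s - \epsilon\, n(x_s), \qquad s = 1, \ldots, r.
$$
A function on $Y$ which appears as a coefficient of $\epsilon$ in $\A$ stands
for any of its lifts to $\O_X$. The ideal $K_n$ reduces to $I$ modulo
$\epsilon$. Hence it contains $\epsilon K_n = \epsilon I$ and does not depend
on the lifts.

\begin{lemma}
\label{kernel}
Let $\LL$ be a flat sheaf of $\C[\epsilon]$-modules with
$\LL/\epsilon\LL = L$. Suppose that a $\C[\epsilon]$-linear map
$\pi: \A \to \LL$ reduces to $f \mapsto fe$ modulo $\epsilon$ and vanishes on
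$K_n$. Then $\pi$ is onto and its kernel is $K_n$.
\end{lemma}
\textit{Proof.} The map is onto modulo $\epsilon$, hence onto. A local section
of its kernel reduces to a section of $I$. After subtracting a section of
$K_n$ we may assume that it has the form $\epsilon g$. Then $ge = 0$ by
flatness, so $\epsilon g \in \epsilon I \subset K_n$. $\square$

\begin{prop}
\label{local}
For every $n \in \Gamma(Y \cap U, N)$ there is a bidifferential operator
$\alpha$ satisfying \eqref{action}, such that the resulting module
$L \oplus \epsilon L$ is generated by $e$ and the annihilator of $e$ is $K_n$.
\end{prop}
\textit{Proof.} The map $T_X|_Y \to N$ is onto and $Y \cap U$ is affine, so
there are derivations $\xi_s: \O_X \to \O_Y$ with $\xi_s(x_t) = \delta_{st}$.
Define a differential operator $D: \O_X \to \O_Y$ and a map
$\pi: \A \to L \oplus \epsilon L$ by
$$
D(f) = \sum_s \big(\alpha_X(x_s, \xi_s f) + n(x_s)\, \xi_s f\big), \qquad
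\pi(f + \epsilon g) = fe + \epsilon \big(g + D(f)\big) e.
$$
Since $\xi_s(f x_t) = \delta_{st} f|_Y$, we have
$D(f x_t) = \alpha_X(x_t, f) + n(x_t) f$. Therefore $\pi$ kills
$$
(f + \epsilon g) * \widehat{x}_t
= f x_t + \epsilon \big(g x_t - \alpha_X(x_t, f) - n(x_t) f\big).
$$
By Lemma \ref{kernel}, $\pi$ identifies $L \oplus \epsilon L$ with the left
module $\A/K_n$, and $\pi(1) = e$. To read off the action, note that
$ge = \pi(g - \epsilon D(g))$. Multiplying on the left by $f$ gives
$f * (ge) = fge + \epsilon \alpha(f, ge)$, where
$$
\alpha(f, ge) = \big(D(fg) - f D(g) + \alpha_X(f, g)\big) e.
$$
This operator is bidifferential because $D$ is differential. It is well
defined and satisfies \eqref{action} because $\A/K_n$ is a module. $\square$

\subsection{Comparing two charts.}

\begin{theorem}[Baranovsky--Ginzburg--Pecharich]
\label{main}
Operators $\alpha_i$ and $\beta_{ij}$ satisfying \eqref{action} and
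\eqref{transition} exist if and only if
$$
\big[- at(N) + 2\, Id_N \otimes c_1(L)\big] \cup P + \overline{\kappa} = 0
\qquad \textrm{in } H^1(Y, N).
$$
\end{theorem}
\textit{Proof.} Let $\alpha_i$ be any solutions of \eqref{action} and $\LL_i$
the corresponding modules. Define $n_i \in \Gamma(Y \cap U_i, N)$ by its
values on a basis:
\begin{equation}
\label{normal}
x^i_s * e^i = \epsilon\, n_i(x^i_s)\, e^i \qquad \textrm{in } \LL_i.
\end{equation}
Thus the section $\widehat{x}^j_t$ of $\A$, given by
$x^j_t - \epsilon n_j(x^j_t)$ in the $j$-th chart, kills $e^j$ in $\LL_j$.
We compute how it acts on $e^j$ in $\LL_i$.

Work in the $i$-th chart and put $x = x^j_t$. By \eqref{frames} and the
skew-symmetry of $\alpha_X$,
$$
x = \sum_s a_{ts} * x^i_s + \epsilon \sum_s \alpha_X(x^i_s, a_{ts}), \qquad
x * b = b * x + 2 \epsilon\, \alpha_X(x, b).
$$
As $x$ kills $\epsilon L$, it acts in the same way on all lifts of $e^j$ to
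$\LL_i$. Using the lift $b * e^i$, the two identities and \eqref{normal},
we find
$$
x * e^j = \epsilon \Big(n_i(x) + \sum_s \alpha_X(x^i_s, a_{ts})
+ 2 b^{-1} \alpha_X(x, b)\Big) e^j.
$$
In this chart $\widehat{x}^j_t = x + \epsilon (\kappa_{ij}(x) - n_j(x))$.
Comparing with \eqref{cocycle}, we obtain for every lift $m \in \LL_i$
of $e^j$
\begin{equation}
\label{key}
\widehat{x}^j_t * m = \epsilon\, (c_{ij} + n_i - n_j)(x^j_t)\, e^j.
\end{equation}

Suppose that the $\beta_{ij}$ exist. Then $m = (1 + \epsilon\beta_{ij})(e^j)$
is a lift of $e^j$, and by $\A$-linearity it is killed by all
$\widehat{x}^j_t$. By \eqref{key} we have $c_{ij} = n_j - n_i$, so $o(L) = 0$.

Conversely, suppose that $o(L) = 0$. Write $c_{ij} = n_j - n_i$ and let
$\alpha_i$ be the operator attached to $n_i$ by Proposition \ref{local}, so
that \eqref{normal} holds. By \eqref{key} the section $e^j$ of $\LL_i$ is
killed by $K_{n_j}$. Hence on $U_i \cap U_j$ there is an $\A$-linear map
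$$
\LL_j \simeq \A/K_{n_j} \to \LL_i, \qquad e^j \mapsto e^j.
$$
It is the identity modulo $\epsilon$, so it equals $1 + \epsilon\beta_{ij}$
for a $\C$-linear map $\beta_{ij}: L \to L$ which satisfies
\eqref{transition} and kills $e^j$. Setting $l = e^j$ in \eqref{transition}
gives
$$
\beta_{ij}(f e^j) = \alpha_i(f, e^j) - \alpha_j(f, e^j) + \kappa_{ij}(f) e^j,
$$
which shows that $\beta_{ij}$ is a differential operator. $\square$

\begin{corr}
\label{global}
If $L$ has a deformation then $o(L) = 0$, and the automorphism group of the
deformation is $H^0(Y, \O_Y)$. If $o(L) = 0$ and $H^2(Y, \O_Y) = 0$, then a
deformation exists. If also $H^1(Y, \O_Y) = 0$, the isomorphism classes of
deformations form a torsor over $H^0(Y, N)$.
\end{corr}
\textit{Proof.} Over any open set, the automorphisms of a deformation are the
maps $1 + \epsilon h$ with $h: L \to L$ linear over $\O_X$, that is, with $h$ a
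section of $\O_Y$.

Let $\LL$ be a deformation. Each $e^i$ lifts to $\LL$ since
$H^1(Y \cap U_i, L) = 0$. Formula \eqref{normal}, applied to a lift, defines a
section $n_i$ which does not depend on the lift. Lemma \ref{kernel}, applied to
the action of $\A$ on this lift, gives $\LL|_{U_i} \simeq \A/K_{n_i}$. These
are the modules of Proposition \ref{local}. They are isomorphic on double
intersections, so \eqref{key} yields $c_{ij} = n_j - n_i$, and $o(L) = 0$.

When $o(L) = 0$, the solutions $(n_i)$ of $c_{ij} = n_j - n_i$ form a torsor
over $H^0(Y, N)$. For any solution take $\LL_i$ and $\beta_{ij}$ as in the
proof of the theorem. The operators $\beta_{ij} + \beta_{jk} - \beta_{ik}$ are
$\O_X$-linear by \eqref{transition}, so they form a 2-cocycle with values in
$\O_Y$. If $H^2(Y, \O_Y) = 0$ we can make it zero by adding functions to the
$\beta_{ij}$. The $\LL_i$ then glue to a deformation with the given $(n_i)$.

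Finally, two deformations with the same $(n_i)$ are isomorphic over each $U_i$.
On double intersections these isomorphisms differ by a 1-cocycle with values in
$\O_Y$. If $H^1(Y, \O_Y) = 0$ they can be corrected so as to glue. $\square$

\section{The Lagrangian case.}

Suppose that $P$ is non-degenerate and $Y$ is Lagrangian. Then
$x \mapsto \alpha_X(x, \cdot)$ is an isomorphism $N^\vee \simeq T_Y$, and we
use its dual to identify $N$ with $\Omega^1_Y$. In \cite{BGP} the following
statement is deduced from a symmetry of the Atiyah class of $T_Y$. It can also
be read directly from \eqref{cocycle}.

\begin{corr}
In $H^1(Y, \Omega^1_Y)$ one has
$o(L) = - c_1(K_Y) + 2 c_1(L) + \overline{\kappa}$. Thus for $\kappa = 0$ and
$H^2(Y, \O_Y) = 0$, the line bundles which deform are those with
$2 c_1(L) = c_1(K_Y)$.
\end{corr}
\textit{Proof.} After refining the covering, choose \'etale coordinates
$y^i_1, \ldots, y^i_r$ on $Y \cap U_i$, and choose $x^i_s$ corresponding to
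$\partial/\partial y^i_s$. Put $\omega_i = dy^i_1 \wedge \ldots \wedge dy^i_r$
and write $\omega_j = w\, \omega_i$. The vector field
$v = \partial/\partial y^j_t = \sum_s a_{ts}\, \partial/\partial y^i_s$
preserves $\omega_j$, so
$$
0 = Lie_v(w\, \omega_i)
= \Big(v(w) + w \sum_s \frac{\partial a_{ts}}{\partial y^i_s}\Big) \omega_i.
$$
The sum over $s$ is the first term of \eqref{cocycle}. That term is therefore
the value on $v$ of the form $-w^{-1} dw$, and these forms represent
$-c_1(K_Y)$. The other two terms represent $2 c_1(L)$ and $\overline{\kappa}$.
The last assertion follows from Corollary \ref{global}. $\square$

\begin{thebibliography}{BGKP}

\bibitem[BGKP]{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich,
Quantization of line bundles on Lagrangian subvarieties,
\textit{Selecta Math. (N.S.)} \textbf{22} (2016), 1--25; arXiv:1403.3493.

\bibitem[BGP]{BGP} V. Baranovsky, V. Ginzburg, J. Pecharich,
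Deformation of line bundles on coisotropic subvarieties, arXiv:0909.5520.

\bibitem[BHW]{BHW} M. Bordemann, H.-C. Herbig, S. Waldmann,
BRST cohomology and phase space reduction in deformation quantization,
\textit{Comm. Math. Phys.} \textbf{210} (2000), 107--144; arXiv:math/9901015.

\bibitem[CGW]{CGW} M. Cahen, S. Gutt, S. Waldmann,
Symplectic connections of Ricci type and star products, arXiv:0710.1477.

\bibitem[Gl]{Gl} P. Gl\"o{\ss}ner,
Star product reduction for coisotropic submanifolds of codimension 1,
arXiv:math/9805049.

\bibitem[Ha]{Ha} R. Hartshorne, \textit{Deformation Theory},
Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem[Pe]{Pe} J. Pecharich,
Deformations of vector bundles on coisotropic subvarieties via the Atiyah
class, arXiv:1010.3671.

\end{thebibliography}

\end{document}
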